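\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}

\begin{document}
\begin{center}
{\Large\bf The Randers vacuum solutions of Finsler gravity\\ and the Pioneer anomaly}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{abstract}
The variational vacuum equation of Finsler gravity is solved for all four-dimensional Randers spacetimes whose one-form is not a unit timelike field. No symmetry, weak-field, Berwald or Einstein condition is assumed. Besides the solutions of general relativity and the known Berwald solutions there are exactly two families: non-Berwald plane waves with one free function, and Funk metrics. In every solution the Randers force field is null or zero. The ``electric force'' proposed as the origin of the Pioneer anomaly therefore cannot occur. The one-form itself vanishes wherever the quadratic Weyl invariant is nonzero, as it is around the Sun.
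\end{abstract}

\newpage

General relativity describes the motion of planets and spacecraft so well that any unexplained acceleration in the solar system attracts attention. The best known one came from the Doppler tracking of Pioneer 10 and 11. Between 20 and 70 AU, both probes seemed to be pulled toward the Sun by $a_P=(8.74\pm1.33)\times10^{-10}\,\mathrm{m/s^2}$ \cite{Anderson}. It was later shown that a universal force of this size conflicts with the orbits of the outer planets \cite{Iorio}, and that thermal recoil accounts for the signal \cite{Rievers,Turyshev}. A theoretical question remains: which extra accelerations can a given extension of general relativity produce at all?

Finsler geometry is one such extension. Li and Chang \cite{LC} used the fact that the one-form $b$ of a Randers metric \cite{Randers} acts on test bodies like an electromagnetic potential. They showed that $b=-kr\,dt$ gives a constant radial acceleration in the weak-field limit. L\"ammerzahl, Perlick and Hasse \cite{LPH} worked out the solar system effects of another class of Finsler perturbations. In both works the Finsler structure is prescribed, and is not obtained from a Finslerian field equation.

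Such an equation is available. Pfeifer and Wohlfarth \cite{PW} derived it from the Finslerian Einstein--Hilbert action, and it is the variational completion \cite{HPV} of the earlier equation of Rutz \cite{Rutz}. Its positive definite version, with non-Riemannian examples, is due to Chen and Shen \cite{ChenShen}. The known classifications of its solutions rely on extra hypotheses. Heefer, Pfeifer and Fuster \cite{HPF} found the Randers solutions of Berwald type. For these $b$ is parallel, so the Randers force is absent by assumption. The spherically symmetric results \cite{Birkhoff,VBP} also assume the Berwald condition. The reduction theorems of Pfeifer and Villase\~nor \cite{PV} require the Landsberg term of the equation to vanish. Heefer, Villase\~nor and Fuster \cite{HVF} keep that term, but treat Kropina metrics that are assumed to be Einstein. None of these results decides whether a Randers force can exist in vacuum.

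In this Letter we decide the question by solving the full equation in the Randers class. We use the signature $(+,-,-,-)$ and geometric units. Let $F(x,y)$ be a Finsler structure, $\db_\mu=\partial/\partial y^\mu$ and $g_{\mu\nu}=\frac12\db_\mu\db_\nu F^2$. Its geodesics obey $\ddot x^\mu+2G^\mu=0$, and $\Ric$ is its Ricci curvature, of degree two in $y$. The dynamical derivative is $D=y^\nu\partial_\nu-2G^\nu\db_\nu$ on scalars, with the extra term $-V_\nu\db_\mu G^\nu$ on a covector $V_\mu$. The mean Cartan and mean Landsberg tensors are $I_\mu=\db_\mu\ln\sqrt{|\det g|}$ and $J_\mu=DI_\mu$. In the form given in \cite{PV}, with the cosmological term of \cite{HVF}, the vacuum equation is
\begin{equation}\label{field}
\E\equiv g^{\mu\nu}\db_\mu\db_\nu\Ric-\frac{6\Ric}{F^2}+4g^{\mu\nu}\db_\mu DJ_\nu-2D\big(g^{\mu\nu}\db_\mu J_\nu\big)=-2\Lambda .
\end{equation}
The sign of $\Lambda$ is chosen to be positive for de Sitter space. We allow $\Lambda$ to depend on $x$, and it will turn out to be constant.

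A Randers metric is
\begin{equation}
F=\alpha+\beta,\qquad \alpha=\sqrt{a_{\mu\nu}y^\mu y^\nu},\qquad \beta=b_\mu y^\mu ,
\end{equation}
with $a$ a smooth Lorentzian metric and $b$ a smooth one-form. We require (\ref{field}) only on some open conic set of timelike vectors with $F>0$, nonempty over each point. Indices, scalar products, the connection $\nabla$ and the Ricci tensor $R_{\mu\nu}$ refer to $a$. We put
\[
\lambda=1-b^2,\qquad \omega_{\mu\nu}=\nabla_\mu b_\nu-\nabla_\nu b_\mu,\qquad j_\nu=\nabla^\mu\omega_{\mu\nu}.
\]
We write $(\omega V)_\mu=\omega_{\mu\nu}V^\nu$, and $\omega^2$ is the matrix square. When a geodesic of $F$ is parametrized by the proper time of $a$, its velocity $u$ satisfies exactly
\begin{equation}\label{lorentz}
\nabla_uu=\omega u .
\end{equation}
Thus $\omega$ is the Randers force field. Our only assumption is $\lambda\neq0$, which holds in every weak field. Then $F$ is equivalent to its Zermelo navigation data \cite{BRS}, a metric $h$ and a wind $W$:
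\begin{equation}\label{nav}
h=\lambda(a-b\otimes b),\qquad W^\mu=-b^\mu/\lambda .
\end{equation}
Conversely, with $W_\flat=h(W,\cdot)$, one has $\lambda=1-h(W,W)$, $b=-W_\flat/\lambda$ and $a=h/\lambda+b\otimes b$.

We will prove the following classification. {\it A Randers metric with $\lambda\neq0$ solves (\ref{field}) if and only if $\Lambda$ is constant and, near each point of a dense open set, one of the following holds.
\begin{itemize}
\item[(I)] $b=0$ and $R_{\mu\nu}=-\Lambda a_{\mu\nu}$.
\item[(II)] $\Lambda=0$, $R_{\mu\nu}=0$ and $\nabla b=0$.
\item[(III)] $\Lambda=0$ and, in coordinates $(s,z,\bx)$ with $\bx\in\mathbb R^2$,
\begin{equation}\label{wave}
\begin{aligned}
h&=2\,ds\,dz-\big(\bx\cdot A(s)\bx\big)\,ds^2-|d\bx|^2,\\
W&=\bw\cdot\partial_{\bx}+(\bw'\cdot\bx+z_0)\,\partial_z .
\end{aligned}
\end{equation}
Here $z_0$ is a constant, $\bw(s)\neq0$ is a plane curve with
\begin{equation}\label{ode}
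\bw\cdot\bw''=|\bw'|^2 ,
\end{equation}
and $A$ is the symmetric trace-free matrix with $A\bw=\bw''$. Products of boldface vectors are Euclidean.
\item[(IV)] $\Lambda=18\kappa^2$ for a constant $\kappa\neq0$, the metric $h$ is flat, and $W=-2\kappa x^\mu\partial_\mu$ in affine coordinates.
\end{itemize}}
\noindent
Case (I) is general relativity, and (II) is the family of \cite{HPF}. The metrics (IV) are the classical Funk metrics, here in Lorentzian signature. To our knowledge the solutions (III) are new. The proof uses divisibility of polynomials in $y$, an idea familiar from the theory of Einstein--Randers metrics \cite{BR,TY} and also used in \cite{HPF}. We first bring the Landsberg terms into a form to which that idea applies.

All quantities are homogeneous in $y$, so we work on the hyperboloid $u^2=1$. There $F$ equals $\phi=1+b\cdot u$. Let $\grad$, $\dv$ and $\Delta$ be the operators of the hyperboloid, and put $V_\perp=V-(V\cdot u)u$. If $V$ is a homogeneous polynomial vector of degree $d$, then
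\begin{equation}\label{divrule}
\dv V_\perp=\db_\mu V^\mu-(3+d)\,V\cdot u .
\end{equation}
In particular
\begin{equation}\label{phi}
\grad\phi=b_\perp,\qquad b_\perp^2=-\lambda+2\phi-\phi^2,\qquad(\Delta+3)\phi=3 .
\end{equation}
Let $Y=u^\mu\nabla_\mu+(\omega u)^\mu\db_\mu$ be the derivative along the flow (\ref{lorentz}), and define
\begin{equation}
p=Y\phi=\nabla b(u,u)-u\cdot\omega b,\qquad P=\frac{p}{2\phi}.
\end{equation}
The standard formulas for Randers metrics \cite{BR,CS} are algebraic and hold in any signature. In our notation they are $\det g=\phi^5\det a$ and
\begin{align}
g^{\mu\nu}&=\frac{a^{\mu\nu}}{\phi}-\frac{b^\mu u^\nu+u^\mu b^\nu}{\phi^2}+\frac{\phi-\lambda}{\phi^3}u^\mu u^\nu,\label{ginv}\\
G^\mu&=\bar G^\mu+Py^\mu,\qquad 2\bar G^\mu=\Gamma^\mu_{\nu\rho}y^\nu y^\rho-\alpha(\omega y)^\mu,\label{spray}\\
\Ric&=R(u,u)-j\cdot u-\tfrac12u\cdot\omega^2u-\tfrac14\tr\omega^2+3(P^2-YP).\label{ric}
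\end{align}

Let $\bar D$ be the dynamical derivative of $\bar G$, which equals $Y$ on scalars. On a scalar of degree $d$ we have $D=Y-2dP$. For a covector $V$ of degree $d$ with $V\cdot u=0$, equations (\ref{spray}) and (\ref{ginv}) give
\begin{gather}
DV=\bar DV-(2d+1)PV,\qquad \bar DV=(YV)_\perp-\tfrac12(\omega V)_\perp,\label{DV}\\
g^{\mu\nu}\db_\mu V_\nu=\frac1\phi\Big(\dv V+(1-d)\frac{b\cdot V}{\phi}\Big).\label{trace}
\end{gather}
For a covector $n(x)$ on spacetime, (\ref{DV}) yields
\begin{equation}\label{Dn}
\bar Dn_\perp=(\nabla_un)_\perp-\tfrac12(\omega n)_\perp-\tfrac12(n\cdot u)\,\omega u .
\end{equation}
With $n=b$ this reads $\bar Db_\perp=\frac12\grad p-\frac12\phi\,\omega u$. Since $I=\frac52b_\perp/\phi$ has degree $-1$, we find
\begin{equation}\label{J}
J=\frac{5}{2\phi}\big(\bar Db_\perp-Pb_\perp\big)=\frac52\Big(\grad P-\frac12\omega u\Big),\qquad DJ=\bar DJ-PJ .
\end{equation}
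By (\ref{ginv}), the first two terms of (\ref{field}) equal
\[
\frac1\phi\Big[\Delta\Ric-\frac2\phi\, b_\perp\cdot\grad\Ric+\Big(4-\frac{2\lambda}{\phi^2}\Big)\Ric\Big].
\]
We rewrite this with (\ref{phi}), and apply (\ref{trace}) to $DJ$ and $J$, which have degrees $1$ and $0$. The result is the exact formula
\begin{equation}\label{master}
\E=(\Delta+3)\frac{\Ric}{\phi}-\frac{\Ric}{\phi^2}+\frac4\phi\dv DJ-\frac2\phi\,Y\Big(\dv J+\frac{b\cdot J}{\phi}\Big).
\end{equation}

Where $b$ vanishes identically, $\E=2R^\mu{}_\mu-6R(u,u)$, and (\ref{field}) is equivalent to (I). From now on let $b\neq0$. At a fixed point, (\ref{master}) is a polynomial in $u$ and $1/\phi$. If (\ref{field}) holds on an open set of velocities, it therefore holds on the whole complex quadric $u^2=1$. In particular $\E$ has no pole along the surface $Q$ where $\phi=0$. On the hyperplane $\phi=0$ this surface is given by $u^2-(b\cdot u)^2=0$. That quadratic form is nondegenerate because $\lambda\neq0$, so $Q$ is an irreducible quadric. Hence a polynomial of degree at most two that vanishes on $Q$ equals, on $u^2=1$, the product of $\phi$ and an affine function.

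The highest pole of $\E$ has order five. Its coefficient is found by letting every derivative act on a power of $1/\phi$. Keeping only the most singular terms, we have $YP\approx-p^2/2\phi^2$ and
\[
\Ric\approx\frac{9p^2}{4\phi^2},\qquad J\approx-\frac{5p\,b_\perp}{4\phi^2},\qquad DJ\approx\frac{25p^2b_\perp}{8\phi^3},\qquad \dv J+\frac{b\cdot J}\phi\approx\frac{5p\,b_\perp^2}{4\phi^3}.
\]
The four terms of (\ref{master}) then give
\begin{equation}
\phi^5\E\big|_Q=\Big(27+0-\frac{75}2+\frac{15}2\Big)b_\perp^2\,p^2=3\lambda p^2 .
\end{equation}
So $p$ vanishes on $Q$, and $P$ is affine:
\[
P=\kappa+v\cdot u
\]
for a smooth function $\kappa(x)$ and a smooth covector $v(x)$. The even and odd parts of $p=2\phi P$ are
\begin{equation}\label{nablab}
\nabla_\mu b_\nu=2\kappa a_{\mu\nu}+b_\mu v_\nu+v_\mu b_\nu+\tfrac12\omega_{\mu\nu},\qquad \omega b=-2(v+\kappa b).
\end{equation}
Contracting these with $b$ gives
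\begin{equation}\label{dlambda}
b\cdot v=-\kappa b^2,\qquad d\lambda=2\lambda(v-\kappa b).
\end{equation}

Now $\Ric$, $J$ and $DJ$ are polynomials in $u$, and $\Ric$ has degree at most two. From (\ref{J}), (\ref{nablab}) and (\ref{dlambda}),
\begin{equation}\label{Jaff}
\dv J=-\tfrac{15}2v\cdot u,\qquad b\cdot J=\tfrac52(\kappa\lambda-\phi P),\qquad Y(\lambda/\phi)=-2\kappa\lambda .
\end{equation}
The last part of (\ref{master}) is therefore
\begin{equation}\label{last}
-\frac2\phi\,Y\Big(\frac{b\cdot J}\phi\Big)=-\frac{5\lambda\,u\cdot\nabla\kappa}{\phi^2}+\frac5\phi\big(2\kappa^2\lambda+YP\big).
\end{equation}
The only pole of order three that remains in $\E$ is $-2\lambda\Ric/\phi^3$. Hence $\Ric$ is $\phi$ times an affine function. The only remaining double pole is then the one in (\ref{last}). So $u\cdot\nabla\kappa$ vanishes on $Q$, and $\kappa$ is locally constant.

Next we use the navigation data. With $v$ given by the second equation of (\ref{dlambda}), the two equations (\ref{nablab}) are the same as
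\[
\Lie_Wa=-\frac{4\kappa}\lambda(a+b\otimes b),\qquad \Lie_Wb=-\frac{4\kappa}\lambda\,b .
\]
By (\ref{nav}) and its inverse, these are equivalent to
\begin{equation}\label{homothety}
\Lie_Wh=-4\kappa h .
\end{equation}
A wind satisfying (\ref{homothety}) with constant $\kappa$ is known to lower all flag curvatures by $\kappa^2$; see \cite{CS}, and \cite{JV} for arbitrary signature. Taking the trace,
\begin{equation}\label{ricnav}
\Ric=\Ric_h(\xi,\xi)-3\kappa^2F^2,\qquad \xi=y-FW,\qquad h(\xi,\xi)=F^2 .
\end{equation}
We have shown that $\Ric/F$ is a linear combination of $\alpha=F-\beta$ and the $y^\mu$. Thus $\Ric_h(\xi,\xi)$ is an affine function on the quadric $h(\xi,\xi)=1$. It is also even in $\xi$, so it is constant there. By Schur's lemma for $h$,
\begin{equation}\label{einstein}
\Ric_h=(K+3\kappa^2)h,\qquad \Ric=KF^2,\qquad K=\text{const}.
\end{equation}
Since $YP=\nabla v(u,u)+v\cdot\omega u$, the odd part of (\ref{ric}) now gives
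\begin{equation}\label{j}
j=6\kappa v+3\omega v-2Kb .
\end{equation}

It remains to evaluate the simple pole. From (\ref{DV}), (\ref{Dn}) and (\ref{J}),
\[
\tfrac25DJ=(\nabla_uv)_\perp-\tfrac12(\omega v)_\perp-Pv_\perp+\tfrac12\kappa\,\omega u-\tfrac12(\nabla_u\omega)u-\tfrac14(\omega^2u)_\perp .
\]
The rule (\ref{divrule}) gives
\begin{align*}
\tfrac25\dv DJ={}&\nabla\!\cdot v-4\nabla v(u,u)-\tfrac32v\cdot\omega u-v^2+4(v\cdot u)^2+3\kappa\,v\cdot u\\
&-\tfrac12j\cdot u-\tfrac14\tr\omega^2+u\cdot\omega^2u .
\end{align*}
Together with (\ref{Jaff}) and (\ref{last}), this turns (\ref{master}) into $\E=2K+5B/(2\phi)$, where
\begin{align*}
B={}&4\big[u\cdot\omega^2u-2\nabla v(u,u)+4(v\cdot u)^2\big]+(12\kappa v-2\omega v-2j)\cdot u\\
&+4\nabla\!\cdot v-\tr\omega^2-4v^2+4\kappa^2\lambda .
\end{align*}
The field equation is thus $B=\chi\phi$ with $\chi=-\frac45(\Lambda+K)$. We separate its odd and even parts, and use (\ref{j}) and the relation $dv=\kappa\omega$, which follows from (\ref{dlambda}). For some function $\sigma$ we obtain
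\begin{align}
\omega v&=\gamma b,\qquad \gamma\equiv(4K-\chi)/8,\label{c1}\\
2\nabla_\mu v_\nu&=(\omega^2)_{\mu\nu}+4v_\mu v_\nu-\sigma a_{\mu\nu}+\kappa\omega_{\mu\nu},\label{c2}\\
\chi&=2\nabla\!\cdot v+4\kappa^2\lambda .\label{c3}
\end{align}
The calculation can be read in both directions. For $b\neq0$, equation (\ref{field}) is equivalent to the system (\ref{homothety}), (\ref{einstein}), (\ref{c1})--(\ref{c3}).

To solve this system we differentiate $b\cdot v=-\kappa b^2$. Equations (\ref{nablab}), (\ref{c1}) and (\ref{c2}) give
\begin{align*}
b^\nu\nabla_\mu v_\nu&=(\kappa^2-\gamma-\tfrac12\sigma)b_\mu+\kappa(1-2b^2)v_\mu,\\
v^\nu\nabla_\mu b_\nu&=(v^2+\tfrac12\gamma)b_\mu+\kappa(2-b^2)v_\mu .
\end{align*}
Their sum must equal $\kappa\nabla_\mu\lambda$, so
\begin{equation}\label{key}
\kappa\lambda\,v+\big[v^2+\kappa^2(1+2\lambda)-\tfrac12(\gamma+\sigma)\big]b=0 .
\end{equation}
We will also use that a totally null subspace has dimension at most one in Lorentzian signature.

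Suppose first that $\kappa\neq0$, so that $v$ is proportional to $b$. If $b^2$ vanished on an open set, (\ref{dlambda}) would give $v=\kappa b$, and so $\omega b=-4\kappa b$. Equations (\ref{nablab}) and (\ref{c2}) would make $\omega^2$ a multiple of the identity, necessarily $16\kappa^2$. The two eigenspaces of the skew map $\omega$ would be totally null and would span the tangent space, which is impossible.

We may therefore take $b^2\neq0$, and then $v=-\kappa b$. Comparison with $dv=\kappa\omega$ shows that $\omega=0$. Equation (\ref{c3}) gives $\chi=-12\kappa^2$, and (\ref{c1}) gives $K=-3\kappa^2$. Hence $\Lambda=18\kappa^2$ and $h$ is Ricci-flat. The form $W_\flat=d\lambda/4\kappa$ is closed, so (\ref{homothety}) becomes $\nabla^hW=-2\kappa\,\mathrm{Id}$. The curvature of $h$, which is pure Weyl, then annihilates the non-null vector $W$. In four dimensions a Weyl tensor is determined by its contraction with such a vector. So $h$ is flat, and we have case (IV).

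Conversely, in case (IV) one has $b=-d\lambda/4\kappa\lambda$, so $\omega=0$ and $v=-\kappa b$. Then (\ref{nablab}) shows that (\ref{c1})--(\ref{c3}) hold with $\sigma=4\kappa^2$ and $\chi=4K=-12\kappa^2$.

Suppose now that $\kappa=0$. Contracting $\omega b=-2v$ with $v$, and using (\ref{c1}) and (\ref{key}), we have
\begin{equation}\label{k0}
v=\frac{d\lambda}{2\lambda},\qquad b\cdot v=0,\qquad 2v^2=\gamma b^2,\qquad\sigma=-\gamma\lambda .
\end{equation}
If $v$ vanishes on an open set, then $\gamma=\sigma=\chi=K=\Lambda=0$ there, and (\ref{c2}) says $\omega^2=0$. The image of $\omega$ is then totally null. A nonzero two-form has rank at least two, so $\omega=0$ and $\nabla b=0$. Now (\ref{ric}) gives $R_{\mu\nu}=0$, which is case (II). Conversely, (II) has $\Ric=0$ and $J=0$, so it solves (\ref{field}).

Let $v\neq0$. Then $\lambda$ takes all values in an interval, and we may assume $b^2\neq0$. Contracting (\ref{c2}) with $v^\nu$ gives $d(v^2)=-\gamma\lambda v$. By (\ref{k0}) this means $b^2d\gamma=0$, so $\gamma$ and $\chi$ are constant. We claim that $\gamma=0$.

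If not, $b$ and $v$ span a nondegenerate plane on which $\omega^2=-2\gamma$. On the orthogonal plane $\omega^2$ is also a scalar, say $-T$. The trace of (\ref{c2}) and equation (\ref{c3}) give
\[
T=\gamma(1+\lambda)+T_0,\qquad T_0=-2\gamma-\chi/2 .
\]
Cartan's formula and (\ref{c1}) give $\Lie_v\omega=-\gamma\omega$. By (\ref{c2}), $\Lie_va=\omega^2+4v\otimes v+\gamma\lambda a$. This tensor has trace $-2\gamma$ on the first plane and $2(\gamma\lambda-T)$ on the second. We insert these values and $\tr\omega^2=-4\gamma-2T$ into
\[
\Lie_v\tr\omega^2=-2\gamma\tr\omega^2-2\tr\big[(\Lie_va)\,\omega^2\big],
\]
and find $\Lie_vT=2T(T-\gamma-\gamma\lambda)$. Since $\Lie_v\lambda=2\lambda v^2=\gamma\lambda(1-\lambda)$, this is
\[
\gamma^2\lambda(1-\lambda)=2T_0\big[\gamma(1+\lambda)+T_0\big].
\]
The left side is quadratic in $\lambda$ and the right side is affine. This contradiction proves the claim.

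Thus $v$ is null, $\omega v=0$ and $\sigma=0$. The map $\omega$ induces a skew map of the definite two-plane $S=v^\perp/\mathbb Rv$. The class of $b$ in $S$ is nonzero because $\omega b=-2v\neq0$, and the induced map annihilates it. So the induced map is zero, and for some covector $e$,
\begin{equation}\label{nullfield}
\omega_{\mu\nu}=v_\mu e_\nu-e_\mu v_\nu,\quad e\cdot v=0,\quad e\cdot b=-2,\quad 2\nabla v=(4-e^2)\,v\otimes v .
\end{equation}
Equations (\ref{c3}), (\ref{c1}) and (\ref{j}) now give $\chi=K=\Lambda=0$ and $j=0$.

We next show that $e^2$ depends only on $\lambda$. For $X,Z\in v^\perp$ put $N(X,Z)=Z\cdot\nabla_Xe$. By (\ref{nullfield}), $N(X,v)=0$. The equation $d\omega=-v\wedge de=0$ makes $N$ symmetric, so $N$ is a bilinear form on $S$. Contracting $j=\nabla_ve-(\nabla\!\cdot e)v=0$ with a null vector transverse to $v^\perp$ shows that $N$ is trace-free on $S$. Finally, $\nabla_Xb$ is a multiple of $v$ by (\ref{nablab}), so differentiating $e\cdot b=-2$ gives $N(X,b)=0$. A symmetric trace-free form on a definite two-plane that has a kernel is zero. Hence $\nabla_X(e^2)=2N(X,e)=0$, as claimed.

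Because $b\cdot v=0$, the $h$-gradient of $\lambda$ is the vector $2v$. Also $\Lie_v\lambda=0$ and $\Lie_vb=0$. The Hessian of $\lambda$ with respect to $h$ is therefore $\Lie_vh=\lambda\Lie_va$, and (\ref{c2}) is equivalent to
\begin{equation}\label{hess}
\nabla^h\nabla^h\lambda=\lambda\,(\omega^2+4v\otimes v).
\end{equation}
The right side is a function of $\lambda$ times $d\lambda\otimes d\lambda$. So a suitable function $s(\lambda)$ has a parallel null gradient for $h$. A Ricci-flat four-metric with such a gradient is a pp-wave \cite{Exact},
\[
h=2\,ds\,dz+H(s,\bx)\,ds^2-|d\bx|^2,
\]
with $H$ harmonic in $\bx$.

The Killing field $W$ preserves $\lambda$, and hence $s$ and $\partial_z$. Thus $W=\bw\cdot\partial_\bx+W^z\partial_z$, with components independent of $z$ and $|\bw|^2=\lambda(s)-1$. For each $s$, the field $\bw$ is a Killing field of the Euclidean plane with constant length, so it is a translation $\bw(s)$. The other Killing equations are
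\[
W^z=\bw'\cdot\bx+z_0(s),\qquad \bw\cdot\partial_\bx H=-2\bw''\cdot\bx-2z_0' .
\]
The Hessian of $H$ in $\bx$ is symmetric and trace-free, and it sends $\bw\neq0$ to $-2\bw''$. It therefore equals $-2A(s)$. The usual shift of $\bx$ and $z$ removes the terms of $H$ of lower degree, after which $z_0'=0$. This is (\ref{wave}).

For the data (\ref{wave}) with any curve $\bw\neq0$, the metric $h$ is Ricci-flat and $W$ is Killing. We have $\lambda=1+|\bw|^2$ and $W_\flat=(\bw'\cdot\bx+z_0)\,ds-\bw\cdot d\bx$. Hence
\[
v=\frac{\lambda'}{2\lambda}\,ds,\qquad\omega=\frac1\lambda\,ds\wedge\mathbf E\cdot d\bx,\qquad\mathbf E=2\bw'-\frac{\lambda'}\lambda\bw .
\]
With $a^{-1}=\lambda(h^{-1}-W\otimes W)$ one finds $v^2=0$, $\omega v=0$ and
\[
\omega^2=\frac{|\mathbf E|^2+(\mathbf E\cdot\bw)^2}{\lambda}\,ds^2=\Big(\frac{4|\bw'|^2}\lambda-\frac{\lambda'^2}{\lambda^2}\Big)ds^2 .
\]
So (\ref{hess}) reads $\lambda''=4|\bw'|^2$, which is (\ref{ode}). When it holds, (\ref{c1})--(\ref{c3}) are satisfied with $\gamma=\sigma=\chi=0$. This gives case (III) in both directions. In all four cases $\Lambda$ is locally constant, so $d\Lambda=0$ everywhere by continuity. The classification is proved.

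The condition (\ref{ode}) is easy to integrate. For $\bw=\exp(\varrho)(\cos\theta,\sin\theta)$ it becomes $\varrho''=2\theta'^2$, so the polarization angle $\theta(s)$ is a free function. A simple example is
\[
h=2\,ds\,dz-(x_1^2-x_2^2)\,ds^2-dx_1^2-dx_2^2,\qquad W=\epsilon\exp(s)\,(\partial_{x_1}+x_1\partial_z).
\]
Wherever $\bw'\neq0$ we have $\omega\neq0$, and then $J\neq0$ by (\ref{J}). These waves exert a real Randers force, and they are neither Berwald nor weakly Landsberg. Their one-form is spacelike, so they do not meet definitions of a Finsler spacetime that require $F$ to vanish on the whole boundary of its cone \cite{PV}. For causal $b$ and $\Lambda=0$, only (I) and (II) remain.

We now return to the Pioneer anomaly. In all four cases $\omega$ is zero or has the null form (\ref{nullfield}). By continuity, every solution satisfies
\begin{equation}
\omega_{\mu\nu}\omega^{\mu\nu}=0,\qquad\omega\wedge\omega=0 .
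\end{equation}
The electric and magnetic parts of the Randers force thus have equal magnitude for every observer. A purely electric force cannot occur at any point, whatever its profile and whatever the metric $a$. The field of \cite{LC} has $\omega_{\mu\nu}\omega^{\mu\nu}=-2k^2$ on a Schwarzschild background, so it requires $k=0$.

A stronger statement holds near a mass. In case (IV), $a$ is the Beltrami--Klein metric of constant curvature, and its Weyl tensor $C$ is zero. In case (II), $C$ annihilates $b$. In case (III), a multiple of $v$ is parallel for $a$ by (\ref{nullfield}), and $R_{\mu\nu}\propto v_\mu v_\nu$ by (\ref{ric}), so $C$ annihilates $v$. In four dimensions, the contraction of $C$ with itself over three indices equals $\frac14(C\cdot C)\,a_{\mu\nu}$. Hence $C\cdot C=0$ in all three cases. We conclude that {\it wherever $C\cdot C\neq0$, a Randers vacuum solution with $\lambda\neq0$ has $b=0$ and solves Einstein's equations.}

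Around the Sun, $C\cdot C\simeq48M^2/r^6$. No symmetry has been used, so the conclusion also covers solar rotation and the planets. The only extra acceleration left is that of the cosmological constant. For $\Lambda\simeq1.1\times10^{-52}\,\mathrm m^{-2}$ it is about $3.5\times10^{-23}\,\mathrm{m/s^2}$ at 70 AU, thirteen orders of magnitude below $a_P$.

One might hope that a very small $b$ survives as an approximate solution. This fails already at first order. Let $a$ be the Schwarzschild metric and $\Lambda=0$. A perturbation of $a$ contributes only terms even in $u$, while the terms linear in $b$ are odd. Put $\Theta=u^\mu u^\nu u^\rho\nabla_\mu\nabla_\nu b_\rho$. To first order in $b$, and up to terms linear in $u$, equations (\ref{divrule}), (\ref{ric}) and (\ref{J}) give
\[
\Ric\simeq-\tfrac32\Theta,\qquad\Delta\Theta\simeq-15\Theta,\qquad\dv DJ\simeq-\tfrac{25}2\Theta,\qquad Y\dv J\simeq-10\Theta .
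\]
Then (\ref{master}) becomes $\E\simeq-\frac{21}2\Theta$, so $\Theta$ must be linear in $u$ on the hyperboloid.

Write a static radial potential as $b=\psi(r)\zeta$, where $\zeta=(1-2M/r)\,dt$ is the Killing form. Then $\Theta=(\zeta\cdot u)\,\nabla\nabla\psi(u,u)$, and the condition forces $\nabla\nabla\psi\propto a$. Comparing the time and angular components gives $(r-3M)\psi'=0$. The only first-order candidate is therefore $b=\epsilon(1-2M/r)\,dt$, whose force follows the inverse square law. By the classification, even this one does not extend to an exact solution when $\epsilon M\neq0$.

Matter with bounded velocities does not help either. A kinetic gas enters the right side of (\ref{field}) through its distribution function \cite{gas}. If that function vanishes on an open set of velocities at each point, the vacuum equation holds on that set, and this is all that our proof needs.

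A Randers one-form can imitate the Pioneer acceleration in the geodesic equation, but the field equation (\ref{field}) rules that one-form out. In vacuum a Randers force exists only as the plane waves (III), and around the Sun the Randers class reduces exactly to general relativity. This agrees with the thermal explanation of the anomaly. Our result does not cover the degenerate value $b^2=1$, Finsler structures outside the Randers class, or other proposed field equations. We expect the pole analysis used here to be useful for other Finsler structures that are algebraic in the velocity.

\end{document}
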